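# The ordered abelian groups over which every branchwise tree is continuously gradable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adam-Day showed that a tree whose branches are all order-isomorphic to real intervals need not have a continuous $\mathbb R$-grading. He asked which ordered abelian groups $\Lambda$ behave differently. We answer this for all $\Lambda$. Every branchwise-$\Lambda$ tree is continuously gradable if and only if $\Lambda$ is spherically complete and no interval $[0,a]$ with $a>0$ is order-isomorphic to $[0,2a]$. Under a countability hypothesis, we also determine the groups for which a strictly increasing map to $\Lambda$ guarantees a continuous grading.

## 1. Introduction

We work in ZFC. Throughout, $\Lambda$ is a nonzero ordered abelian group and $\Lambda^+=\{x:x\ge0\}$. Isomorphisms, automorphisms and embeddings refer to the order alone, unless we say otherwise. Products are ordered lexicographically, with the first factor most significant.

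A *tree* is a partial order with a least element (the root) and binary meets, in which each ${\downarrow}x=\{y:y\le x\}$ is a chain. A *branch* is a maximal chain. A tree $X$ is *branchwise-$\Lambda$* if each branch is isomorphic to a convex subset of $\Lambda$. A *continuous grading* is a map $\ell:X\to\Lambda$ that sends $[x,y]$ isomorphically onto $[\ell(x),\ell(y)]$ whenever $x<y$.

Call $\Lambda$ **tame** if every branchwise-$\Lambda$ tree has a continuous grading. We also count the zero group as tame.

### Previous results

Favre and Jonsson [4] asked, in different language, whether $\mathbb R$ is tame. The main theorem of Adam-Day [1] is that it is not. He also proved that the following are equivalent for a branchwise-$\mathbb R$ tree:

- it has a continuous grading;
- it has a strictly increasing map to $\mathbb R$;
- each of its well-founded subtrees has such a map.

In [2] he constructed rigid, uniformly branching counterexamples, again over $\mathbb R$.

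In the last section of [1] he observed that $\mathbb Z$ is tame and asked for a classification of the tame groups. To my knowledge, $\mathbb Z$ and $\mathbb R$ are the only cases recorded in the literature.

### New results

Call $a>0$ **splitting** if $[0,a]\cong[0,2a]$. The group $\Lambda$ is **spherically complete** if every chain of cosets of convex subgroups has nonempty intersection.

**Theorem A.** *The following are equivalent.*

1. *$\Lambda$ is spherically complete and has no splitting element.*
2. *Every isomorphism between initial segments of $\Lambda^+$ extends to an automorphism of $\Lambda^+$.*
3. *Every tree in which each ${\downarrow}x$ is isomorphic to some $[0,b]\subseteq\Lambda$ has a continuous grading.*
4. *$\Lambda$ is tame.*
5. *For each $a>0$, every tree whose branches are all isomorphic to $[0,a]$ has a continuous grading.*

The main theorem of [1] is the case $\Lambda=\mathbb R$. By (3) and (5), the answer is the same if "convex subset" is replaced by "interval with endpoints in $\Lambda\cup\{\pm\infty\}$".

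For $x\ne0$, let $O(x)$ be the smallest convex subgroup containing $x$, and let $o(x)=\{y:n|y|<|x|\text{ for all }n\}$. The quotients $O(x)/o(x)$ are the *archimedean components* of $\Lambda$. An *Ohkuma group* is an archimedean group whose only order automorphisms are translations. One example is $\mathbb Z$, and Ohkuma [8] constructed $2^{\mathfrak c}$ dense examples; see also [5]. For an ordinal $\alpha$, let $\mathbb Z^{(\alpha)}=\bigoplus_{\beta<\alpha}\mathbb Z$, ordered by the last nonzero coordinate.

**Corollary B.**

- (a) *If $n\Lambda=\Lambda$ for some $n\ge2$, then $\Lambda$ is not tame. In particular, no ordered field is tame.*
- (b) *If the convex subgroups of $\Lambda$ are well-ordered by inclusion, then $\Lambda$ is tame exactly when all its archimedean components are Ohkuma groups.*
- (c) *Up to isomorphism of ordered groups, the countable tame groups are the groups $\mathbb Z^{(\alpha)}$ with $\alpha<\omega_1$.*
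- (d) *There are subgroups $R_n\le\mathbb R$ such that $\prod_{n<\omega}R_n$ is tame, but no proper subgroup containing $\bigoplus_n R_n$ is tame. So archimedean components do not determine tameness.*
- (e) *If ZFC is consistent, it does not decide whether there is a densely ordered tame group of size $\aleph_1$.*

Call $\Lambda$ **weakly tame** if every branchwise-$\Lambda$ tree that has a strictly increasing map to $\Lambda$ has a continuous grading. Adam-Day proved that $\mathbb R$ is weakly tame. We extend that result too.

**Theorem C.** *Suppose $\Lambda$ has no strictly decreasing $\omega_1$-sequence of convex subgroups. Then $\Lambda$ is weakly tame if and only if one of the following holds.*

- *$\Lambda$ is tame.*
- *$\Lambda$ has a tame convex subgroup $N$ such that $\Lambda/N\cong\mathbb R$ as ordered groups and $\Lambda$ does not embed in $N$.*

Thus an archimedean group is weakly tame exactly when it is $\mathbb R$ or an Ohkuma group. For every other archimedean group, such as $\mathbb Q$, both of Adam-Day's criteria for continuous gradability fail. The hypothesis of Theorem C is used only for "only if". I do not classify weakly tame groups without it.

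**Sources of the methods.** Lemmas 1 and 2 use standard ideas from Holland's and McCleary's theory of ordered permutation groups. The maps satisfying $(*)$ below are analogues of Halupczok's risometries [6], and Lemma 3 is the usual ultrametric extension argument. Lemma 4 is modelled on Kurepa's diagonal argument for the tree of well-ordered subsets of a chain [7]. Lemma 10 uses Sierpiński's technique of killing maps, as Ohkuma did; see [9].

## 2. Isomorphic intervals

For $a,b\in\Lambda^+$, write $a\sim b$ if $[0,a]\cong[0,b]$. We use two observations repeatedly. An isomorphism $[0,a]\to[0,b]$ extends to an automorphism of $\Lambda^+$, by translation beyond $a$. An isomorphism $f$ between convex subsets satisfies $|f(y)-f(x)|\sim|y-x|$.

**Lemma 1.**

- (a) *If $a\sim b$ and $c\sim d$, then $a+c\sim b+d$.*
- (b) *Each $\sim$-class is convex.*
- (c) *If $\Lambda$ has no splitting element, every isomorphism $f$ between convex subsets satisfies*
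$$f(y)-f(x)-(y-x)\in o(y-x)\qquad(x\ne y).\tag{$*$}$$

*Proof.* (a) Concatenate the two isomorphisms.

(b) Let $a<c<b$ and let $f:[0,a]\to[0,b]$ be an isomorphism. Then $x\mapsto\min(f(x),x+c-a)$ is an isomorphism $[0,a]\to[0,c]$. Its inverse is $y\mapsto\max(f^{-1}(y),y-c+a)$.

(c) We may assume $x<y$. Write the two elements $y-x$ and $f(y)-f(x)$, in some order, as $a$ and $a+h$ with $h\ge0$. Then $a\sim a+h$, so $a\sim a+nh$ for all $n$ by (a). If $nh\ge a$ for some $n$, then $a\sim2a$ by (b). Hence $h\in o(a)\subseteq o(y-x)$. ∎

**Lemma 2.** *Let $a$ be splitting, with $\sim$-class $A$. Every element of $A$ is a sum of two elements of $A$. There are convex subgroups $N\subsetneq K$ with $A=K^+\setminus N$, and $\Lambda/N$ is densely ordered. Every isomorphism between convex subsets of $\Lambda$ preserves and reflects congruence modulo $N$ and modulo $K$.*

*Proof.* By Lemma 1(a), $A$ is closed under addition. If $b\in A$, the image of $a$ under an isomorphism $[0,2a]\to[0,b]$ divides $b$ into two summands in $A$. These two facts show, respectively, that
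$$K=\{x:|x|\le b\text{ for some }b\in A\},\qquad N=\{x:|x|<b\text{ for all }b\in A\}$$
are convex subgroups. Since $\sim$-classes are convex, $A=K^+\setminus N$, and both $N^+$ and $K^+$ are unions of classes. This gives the assertion about isomorphisms. Since elements of $A$ are sums of two elements of $A$, the group $\Lambda/N$ has no least positive element. ∎

## 3. Constructing gradings

**Lemma 3.** *If $\Lambda$ is spherically complete, every partial map $\Lambda\to\Lambda$ satisfying $(*)$ extends to an order automorphism of $\Lambda$.*

*Proof.* A map satisfying $(*)$ is strictly increasing and has $o(f(y)-f(x))=o(y-x)$. Its inverse therefore also satisfies $(*)$. By Zorn's lemma, take a maximal extension $f:D\to\Lambda$ satisfying $(*)$. Put $u(x)=f(x)-x$.

Suppose $z\notin D$, and consider the cosets $B_x=u(x)+o(z-x)$ for $x\in D$. If $x\ne y$ and $|z-y|\le|z-x|$, then $|y-x|\le2|z-x|$. Thus
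$$u(y)-u(x)\in o(y-x)\subseteq o(z-x),$$
and so $B_y\subseteq B_x$. The cosets form a chain, so they have a common element $w$. Setting $f(z)=z+w$ preserves $(*)$, contrary to maximality.

Hence $f$ is total. The same argument applied to $f^{-1}$ shows that $f$ is onto. ∎

A *partial grading* of a tree $X$ is a map $\ell:D\to\Lambda^+$, on a nonempty downward closed set $D$, that sends ${\downarrow}x$ isomorphically onto $[0,\ell(x)]$ for each $x\in D$. Up to adding a constant, continuous gradings are exactly the partial gradings with domain $X$.

**Proof of (1)⇒(2)⇒(3)⇒(4)⇒(5) in Theorem A.** Assume (1). By Lemmas 1(c) and 3, an isomorphism between nonempty initial segments of $\Lambda^+$ extends to an automorphism of $\Lambda$. This automorphism fixes $0$, so (2) holds.

Assume (2), and let $X$ be as in (3). By Zorn's lemma, take a maximal partial grading $\ell:D\to\Lambda^+$. Given $x\in X$, choose an isomorphism $\varphi:{\downarrow}x\to[0,b]$. On $\varphi(D\cap{\downarrow}x)$, the map $\ell\varphi^{-1}$ is an isomorphism between initial segments of $\Lambda^+$. Extend it to an automorphism $g$. Then $\ell\cup g\varphi$ is a partial grading, so $x\in D$. This proves (3).

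The implications (3)⇒(4)⇒(5) are immediate. ∎

## 4. Constructing ungradable trees

A *sequence* here is a function $s$ from an ordinal to $\Lambda^+$. Put
$$I_s=\bigcup_{\alpha\in\operatorname{dom}s}[0,s(\alpha)].$$

Let $S$ be a nonempty set of sequences, closed under initial segments and unions of chains. For each $s\in S$, let $E_s$ be a linear order with a greatest element $e_s$. Assume $E_\varnothing$ also has a least element. Define
$$X(S,E)=\{(s,x):s\in S,\ x\in E_s\},$$
where $(s,x)\le(t,y)$ if $s\subsetneq t$, or if $s=t$ and $x\le y$.

**Lemma 4.** *$X(S,E)$ is a tree, and each branch is an ordered sum $\sum_{s\subseteq t}E_s$ for some maximal $t\in S$. If $X(S,E)$ has a continuous grading, then there are $t\in S$ and $b\in\Lambda^+$ with*
$$E_t\cong[0,b]\setminus I_t\qquad\text{and}\qquad t^\frown b\notin S.$$

*Proof.* There is a root, and each ${\downarrow}(s,x)$ is a chain. If $s$ and $t$ are incomparable with longest common initial segment $u$, the meet of $(s,x)$ and $(t,y)$ is $(u,e_u)$. The sequences occurring in a branch have a union $t\in S$. By maximality, the branch is ${\downarrow}(t,e_t)$ and $t$ is maximal in $S$.

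Let $\ell$ be a continuous grading with value $0$ at the root. Start with the empty sequence. Extend the current sequence $s$ by the term $\ell(s,e_s)$, and take unions at limits. Since $S$ is a set closed under unions of chains, the process leaves $S$ at a successor step. So there is $t\in S$ such that
$$t(\alpha)=\ell(t{\restriction}\alpha,e_{t\restriction\alpha})\quad(\alpha\in\operatorname{dom}t),$$
and $t^\frown b\notin S$ for $b=\ell(t,e_t)$. Now $\ell$ maps $\sum_{s\subsetneq t}E_s$ onto $I_t$ and maps $\sum_{s\subseteq t}E_s$ onto $[0,b]$. It therefore maps $E_t$ isomorphically onto $[0,b]\setminus I_t$. ∎

We separate out the bounded part of condition (2):

> **(Ext)** Every isomorphism between two *proper* initial segments of $\Lambda^+$ extends to an automorphism of $\Lambda^+$.

**Proposition 5.** *If (Ext) fails, there are $a>0$ and a tree with all branches isomorphic to $[0,a]$ that has a strictly increasing map to $\Lambda$ but no continuous grading.*

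*Proof.* Let $f:J\to J'$ witness the failure. Then $J$ is nonempty and has no greatest element. Choose $a$ above $J\cup J'$, and put
$$T=[0,a]\setminus J,\qquad T'=[0,a]\setminus J'.$$
Neither of these is isomorphic to an initial segment of the other. Otherwise $f$ would extend to an isomorphism between closed intervals, and hence to an automorphism. Consequently no linear order has both an initial segment isomorphic to $T$ and one isomorphic to $T'$.

Fix a strictly increasing cofinal sequence $(j_\alpha)_{\alpha<\lambda}$ in $J$. Let $S$ consist of all sequences of length at most $\lambda$.

- If $s$ has length $\alpha<\lambda$, let $E_s=[0,j_\alpha]\setminus\bigcup_{\beta<\alpha}[0,j_\beta]$.
- If $s$ has length $\lambda$, choose $E_s\in\{T,T'\}$ not isomorphic to any initial segment of $\Lambda^+\setminus I_s$.

Each branch of $X(S,E)$ is isomorphic to one of the ordered sums $J+T$ and $J+T'$, hence to $[0,a]$. If there were a continuous grading, the sequence $t$ given by Lemma 4 would have length $\lambda$. Then $E_t\cong[0,b]\setminus I_t$ would contradict the choice of $E_t$.

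Finally, send $(s,x)$ to $x$ if $s$ has length less than $\lambda$, and to $a+x$ otherwise. This map is strictly increasing. ∎

**Proposition 6.** *Suppose $\Lambda^+$ is isomorphic to a proper initial segment $J$, and let $a\in\Lambda^+\setminus J$. Then $b\sim a$ for all $b\ge a$. Moreover, some tree with all branches isomorphic to $[0,a]$ has no continuous grading.*

*Proof.* Let $h:\Lambda^+\to J$ be an isomorphism. For $b\ge a$ we have $h(b)<a\le b$ and $h(b)\sim b$. So $b\sim a$ by Lemma 1(b).

For a sequence $s$, define $E_s$, depending only on $I_s$, as follows.

- If $I_s=\Lambda^+$, let $E_s=[0,a]\setminus J$.
- Otherwise choose $c\in\Lambda^+\setminus I_s$ and let $E_s=[0,c+a]\setminus I_s$.

In both cases the ordered sum $I_s+E_s$ is isomorphic to $[0,a]$. Let $S$ consist of the sequences $s$ such that
$$E_{s\restriction\alpha}\cong[0,s(\alpha)]\setminus I_{s\restriction\alpha}\quad\text{for all }\alpha\in\operatorname{dom}s.$$
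These sequences are strictly increasing, so $S$ is a set. It is closed under initial segments and unions of chains.

For $t\in S$, concatenating the displayed isomorphisms gives $\sum_{s\subsetneq t}E_s\cong I_t$. Thus every branch of $X(S,E)$ is isomorphic to $[0,a]$. By the definition of $S$, the two conclusions of Lemma 4 cannot hold together. So there is no continuous grading. ∎

If (2) fails, then either (Ext) fails or $\Lambda^+$ is isomorphic to a proper initial segment. Propositions 5 and 6 therefore prove **(5)⇒(2)**.

## 5. From extension of isomorphisms to the structure of the group

It remains to prove (2)⇒(1). Suppose $a$ is splitting, and let $A,N,K$ be as in Lemma 2.

Call a nonempty initial segment $I$ of $K^+$ *open* if for each $x\in I$ there is $y\in I$ with $y-x\in A$. Every larger element of $I$ then serves as $y$ too. An open segment has no greatest element, so its cofinality is an infinite regular cardinal.

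The segment $K^+$ is open. Since elements of $A$ are sums of two elements of $A$, so is
$$P=\{x\ge0:a-x\in A\}.$$
This is the part of $\Lambda^+$ lying below the coset $a+N$.

**Lemma 7.** *Assume (Ext). Any two open initial segments of $K^+$ with the same cofinality are isomorphic.*

*Proof.* Let $I,I'$ have cofinality $\mu$, with cofinal sequences $(i_\alpha)_{\alpha<\mu}$ and $(i'_\alpha)_{\alpha<\mu}$. We build an increasing chain of isomorphisms
$$f_\alpha:[0,x_\alpha]\to[0,y_\alpha],\qquad i_\alpha\le x_\alpha\in I,\quad i'_\alpha\le y_\alpha\in I'.$$
Their union will be the required isomorphism.

At stage $\alpha$, the union of the earlier maps is an isomorphism $D\to D'$ of initial segments. Since $\alpha<\mu$, there are $u\in I\setminus D$ and $u'\in I'\setminus D'$. By (Ext), the union extends to an automorphism $g$ of $\Lambda^+$. Put $x=\min(u,g^{-1}(u'))$. Then $x\in I\setminus D$ and $g(x)\in I'$.

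By openness, choose $x_\alpha\ge i_\alpha$ in $I$ and $y_\alpha\ge i'_\alpha$ in $I'$ with $x_\alpha-x\in A$ and $y_\alpha-g(x)\in A$. Then $[x,x_\alpha]\cong[g(x),y_\alpha]$. Concatenate such an isomorphism with $g{\restriction}[0,x]$ to obtain $f_\alpha$. ∎

**Proposition 8.** *Condition (2) implies that $\Lambda$ has no splitting element.*

*Proof.* Suppose $a$ is splitting. Let $\kappa=\operatorname{cf}(K^+)$ and $\chi=\operatorname{cf}(P)$. By Lemma 7 and (2), automorphisms of $\Lambda^+$ carry each open segment onto every other of the same cofinality.

*Case 1: $\kappa\le\chi$.* Recursively choose $x_\alpha\in P$ for $\alpha<\kappa$, with $x_\alpha-x_\beta\in A$ whenever $\beta<\alpha$. This is possible because $P$ is open and fewer than $\chi$ points are bounded in $P$. The segment $I=\bigcup_\alpha[0,x_\alpha]$ is open, has cofinality $\kappa$, and omits $a$. So an automorphism carries $K^+$ onto $I\ne K^+$. This contradicts Lemma 2.

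*Case 2: $\kappa>\chi$.* Recursively choose $c_\alpha\in K^+$ for $\alpha<\chi$, with $c_0=a$ and $c_\alpha>nc_\beta$ for all $\beta<\alpha$ and $n<\omega$. This is possible because at most $\chi$ points are bounded in $K^+$. Then $H=\bigcup_\alpha O(c_\alpha)$ is a convex subgroup of $K$ containing $a$. The segment $H^+$ is open and has cofinality $\chi$. So some automorphism $g$ has $g(P)=H^+$.

Since $a\notin P$, the element $g(a)$ lies above $H$. Since $a\in H$, so does $g(a)-a$. Thus $z=g^{-1}(g(a)-a)$ satisfies $z<a$ and $z\notin P$, which means $a-z\in N$. Lemma 2 now gives $a=g(a)-g(z)\in N$, a contradiction. ∎

**Proposition 9.** *Condition (2) implies that $\Lambda$ is spherically complete.*

*Proof.* Otherwise there is a strictly decreasing sequence of cosets $B_\alpha=x_\alpha+C_\alpha$, of limit length, with empty intersection. The convex subgroups $C_\alpha$ strictly decrease. Put $C=\bigcap_\alpha C_\alpha$ and
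$$Z_\alpha=\Big(\bigcap_{\beta<\alpha}C_\beta\Big)\setminus C_\alpha,$$
where the empty intersection is $\Lambda$.

The sets $Z_\alpha$ are disjoint with union $\Lambda\setminus C$. The sets $x_\alpha+Z_\alpha=(\bigcap_{\beta<\alpha}B_\beta)\setminus B_\alpha$ are disjoint with union $\Lambda$. Hence
$$f(x)=x-x_\alpha\qquad(x\in x_\alpha+Z_\alpha)$$
defines a bijection $f:\Lambda\to\Lambda\setminus C$. It satisfies $x\in B_\alpha\iff f(x)\in C_\alpha$.

The map $f$ is increasing on each piece. If $x$ lies in piece $\alpha$ and $y$ lies in a later piece, convexity of $B_\alpha$ and $C_\alpha$ gives
$$x<y\iff x<x_\alpha\iff f(x)<0\iff f(x)<f(y).$$
So $f$ is an order isomorphism.

Choose $q$ below $C$. Put $p=f^{-1}(q)$ and $Q=\{y\ge q:y\text{ lies below }C\}$. Then $f^{-1}(Q)$ and $Q$ are initial segments of $[p,\infty)$ and $[q,\infty)$. By (2) and translation, $f{\restriction}f^{-1}(Q)$ extends to an isomorphism $g:[p,\infty)\to[q,\infty)$. Let $z=g^{-1}(0)$.

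Fix $\alpha$. Since $C\subsetneq C_\alpha$, there is $y\in Q\cap C_\alpha$. Then $x=f^{-1}(y)=g^{-1}(y)$ lies in $B_\alpha$. By Proposition 8 and Lemma 1(c), $g^{-1}$ satisfies $(*)$. Hence $z-x\in-y+o(y)\subseteq C_\alpha$. So $z\in B_\alpha$ for every $\alpha$, a contradiction. ∎

This completes the proof of Theorem A.

## 6. Proof of Theorem C

### Necessity

Suppose $\Lambda$ is weakly tame but not tame. By Proposition 5, (Ext) holds. By Theorem A, $\Lambda^+$ must be isomorphic to a proper initial segment. Proposition 6 then gives a splitting element $a$ for which $K=\Lambda$. Let $N$ and $P$ be as above, and let $\pi:\Lambda\to G=\Lambda/N$ be the quotient map.

*The group $N$ is tame.* An isomorphism between initial segments of $N^+$ extends to $\Lambda^+$ by (Ext). The extension preserves $N^+$ by Lemma 2. So $N$ satisfies (2).

*The group $G$ is $\mathbb R$.* Since $G$ is dense, for each $y>0$ in $G$ there are $y_n>0$ with $ny_n<y$. Any positive lower bound of the $y_n$ lies in $o(y)$. So if every countable set of positive elements had a positive lower bound, we could build a strictly decreasing $\omega_1$-sequence of convex subgroups. Thus the positive elements of $G$ have a countable coinitial subset, and $\operatorname{cf}(P)=\omega$.

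Let $(z_n)$ be a bounded, strictly increasing sequence in $G^+$. The set
$$I=\{x\ge0:\pi(x)\le z_n\text{ for some }n\}$$
is a proper open initial segment of cofinality $\omega$. By Lemma 7 and (Ext), some automorphism $g$ carries $P$ onto $I$. By Lemma 2, $g$ induces an automorphism of $G^+$. Since $\sup\pi(P)=\pi(a)$, we get $\sup_n z_n=\pi(g(a))$.

The multiples of a positive element never have a supremum, so $G$ is archimedean. By Hölder's theorem, $G$ is a dense subgroup of $\mathbb R$. The suprema just found show that $G=\mathbb R$.

*The order $\Lambda$ does not embed in $N$.* Choosing coset representatives gives $\Lambda\cong\mathbb R\times N$. If $\Lambda$ embedded in $N$, then $[0,\infty]\times\Lambda$ would embed in $\Lambda$.

Consider the ungradable tree of Proposition 6. Put $\rho(s)=\sup\pi(I_s)\in[0,\infty]$, with $\rho(\varnothing)=0$. If $s\subsetneq t$ in $S$, then $I_t\setminus I_s$ contains a convex copy of $E_s$. In particular $I_s\ne\Lambda^+$, so $E_s$ contains an interval $[c,c+a]$. By Lemma 2, $I_t\setminus I_s$ contains two points incongruent modulo $N$. Hence $\rho(s)<\rho(t)$.

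The map $(s,x)\mapsto(\rho(s),x)$ into $[0,\infty]\times\Lambda$ is therefore strictly increasing. An embedding of $\Lambda$ in $N$ would thus contradict weak tameness.

### Sufficiency

Tame groups are weakly tame, so let $N$ be as in the second alternative. Let $\pi:\Lambda\to\mathbb R$ be the quotient map, and write $F_t=\pi^{-1}(t)$.

Since $\Lambda\cong\mathbb R\times N$ does not embed in $N$, an interval $[u,v]$ contains a copy of $\Lambda$ exactly when $\pi(u)<\pi(v)$. So isomorphisms between convex subsets preserve and reflect congruence modulo $N$. Also, a strictly increasing map $[0,b]\to\Lambda$ sends incongruent points to incongruent points.

Let $X$ be branchwise-$\Lambda$, and let $m:X\to\Lambda$ be strictly increasing with value $0$ at the root. Put $\mu=\pi m$. By Zorn's lemma, take a partial grading $\ell:D\to\Lambda^+$ that is maximal subject to $\pi\ell\le\mu$.

Suppose $x\notin D$. Identify ${\downarrow}x$ with some $[0,b]$, and put
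$$J=D\cap[0,b],\qquad r=\sup\pi(J),\qquad r'=\sup\pi\ell(J).$$
For $y\in[0,b]\setminus J$ we have $\mu(y)\ge r'$. In particular $r'$ is finite.

First extend $\ell{\restriction}J$ to an isomorphism
$$g:\{y\ge0:\pi(y)\le r\}\to\{y\ge0:\pi(y)\le r'\}.$$

- If $J$ misses $F_r$, then $J=\{y\ge0:\pi(y)<r\}$ has no last congruence class. Neither does $\ell(J)$, so $\ell(J)=\{y\ge0:\pi(y)<r'\}$. Map $F_r$ onto $F_{r'}$ by a translation.
- If $J$ meets $F_r$, then $\ell$ maps $J\cap F_r$ onto $\ell(J)\cap F_{r'}$. By Theorem A and Lemmas 1(c) and 3, applied to $N$, this map extends to an isomorphism $F_r\to F_{r'}$. When $r=0$, the extension fixes $0$ and we restrict it to $N^+$.

In both cases $\pi g\le\mu$ wherever both are defined.

If $\pi(b)>r$, we extend $g$ further. For $r<t\le\pi(b)$, put
$$\nu(t)=\inf\mu(F_t\cap[0,b]),\qquad h(t)=r'+\frac1{\pi(b)-r}\int_r^t(\nu(u)-r')\,du.$$
The function $\nu$ is bounded and nondecreasing. Also $\nu(t)>r'$: points $y,y'$ with $r<\pi(y)<\pi(y')<t$ satisfy $r'\le\mu(y)<\mu(y')\le\nu(t)$. So $h$ is continuous and strictly increasing, tends to $r'$ as $t\downarrow r$, and satisfies $h\le\nu$. Extend $g$ by mapping each $F_t$ onto $F_{h(t)}$ by a translation.

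Now $\ell\cup g{\restriction}[0,b]$ is a partial grading whose composite with $\pi$ is at most $\mu$. Its domain contains $x$, contrary to maximality. Hence $D=X$. ∎

## 7. Proof of Corollary B

**(a)** Multiplication by $n$ is an automorphism, so $a\sim na$ for every $a>0$. By Lemma 1(b), $a$ is splitting.

**(b)** Every nonempty chain of cosets has a least member, so $\Lambda$ is spherically complete.

An archimedean group with no splitting element is an Ohkuma group by Lemma 1(c), since there $o(x)=0$. Conversely, an isomorphism $[0,a]\to[0,2a]$ extends to an automorphism that is not a translation. So it suffices to show that $\Lambda$ has a splitting element exactly when some component does.

Suppose $\bar a=a+C$ is splitting in $O(a)/C$, where $C=o(a)$. As an ordered sum,
$$[0,a]\cong C^+ +\big((0,\bar a)\times C\big)+\{c\in C:c\le0\},$$
and likewise for $2a$. Hence $a$ is splitting.

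Conversely, suppose $\Lambda$ has a splitting element, with $N,K$ as in Lemma 2. Let $C\subseteq K$ be the least convex subgroup properly containing $N$. Then $C/N$ is a component. For $c\in C^+\setminus N$ we have $c\sim2c$, and by Lemma 2 the isomorphism descends to $C/N$.

**(c)** Let $\Lambda$ be tame. Suppose it has convex subgroups $C_0\supsetneq C_1\supsetneq\cdots$, and choose $c_n\in C_n\setminus C_{n+1}$. For each $\varepsilon\in2^\omega$, the cosets $\sum_{i<n}\varepsilon_ic_i+C_n$ form a chain. These chains have nonempty, pairwise disjoint intersections, so $|\Lambda|\ge\mathfrak c$.

Thus a tame group of size less than $\mathfrak c$ has well-ordered convex subgroups, and (b) applies. By Cantor's theorem on countable dense orders, every countable dense subgroup of $\mathbb R$ has splitting elements. So all components of a countable tame group are $\mathbb Z$. By transfinite induction along the convex subgroups, lifts of the positive generators of the components form a basis. This basis identifies the ordered group with some $\mathbb Z^{(\alpha)}$. The converse follows from (b).

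For (d) and (e) we need the following groups.

**Lemma 10.** *There are groups $\mathbb Z\le R_n\le\mathbb R$, for $n<\omega$, such that:*

- (i) *each $R_n$ is nonmeagre, hence dense;*
- (ii) *$R_n\cap[0,2]\not\cong R_n\cap[0,1]$;*
- (iii) *for $m\ne n$, no nonempty open interval of $R_m$ embeds in $R_n$.*

*Proof.* We carry out $\mathfrak c$ tasks by recursion. We maintain increasing groups $A_n$ and increasing forbidden sets $V_n$ with $A_n\cap V_n=\varnothing$. Start with $A_n=\mathbb Z$ and $V_n=\varnothing$, and take unions at limits. At stage $\xi<\mathfrak c$, all these sets have size at most $|\xi|+\aleph_0$.

Call $x$ *fresh* if it lies outside the rational span of all the $A_n$ and $V_n$. Fewer than $\mathfrak c$ reals are not fresh. Adjoining a fresh element to $A_n$ preserves disjointness from $V_n$. The tasks are as follows.

(i) For each $n$ and each dense $G_\delta$ set, adjoin a fresh member of that set to $A_n$.

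(ii) For each $n$ and each increasing homeomorphism $h:[0,2]\to[0,1]$, proceed as follows. For $0<t<1$, let $x_t$ be the least solution of $x-h(x)=t$. The map $t\mapsto x_t$ is strictly increasing. On $Y=\{x_t:0<t<1\}$, the function $h(x)-kx$ is strictly decreasing for integers $k\ge1$ and strictly increasing for $k\le0$. So fewer than $\mathfrak c$ points $x\in Y$ have $h(x)\in A_n+\mathbb Zx$. Choose a fresh $x\in Y$ that is not one of these. Adjoin $x$ to $A_n$ and put $h(x)$ in $V_n$.

(iii) For each $m\ne n$ and each strictly increasing real function $h$ on a nonempty open interval, choose a fresh $x\in\operatorname{dom}h$ with $h(x)\notin A_n$. Adjoin $x$ to $A_m$ and put $h(x)$ in $V_n$.

Let $R_n$ be the final group $A_n$. It meets every dense $G_\delta$ set, so (i) holds. By density, a map violating (ii) or (iii) would extend to one of the functions $h$ that we have excluded. ∎

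**(d)** Let $\bigoplus_nR_n\le\Lambda\le\prod_nR_n$. Write $e_n$ for the $n$th unit vector, and let $\Lambda_n=\{x\in\Lambda:x_i=0\text{ for }i<n\}$. The $\Lambda_n$ are the nonzero convex subgroups, and $\Lambda_n/\Lambda_{n+1}\cong R_n$.

We claim that $\Lambda$ has no splitting element. Otherwise Lemma 2 gives $N\subsetneq K=\Lambda_m$ for some $m$. If $N=\Lambda_{m+1}$, an isomorphism $[0,2e_m]\to[0,e_m]$ descends to $R_m$, contradicting (ii). So $e_m$ and $e_{m+1}$ both lie in $K^+\setminus N$, and there is an isomorphism $f:[0,e_m]\to[0,e_{m+1}]$.

The set $D=R_m\cap(0,1)$ is nonmeagre. For each $r\in D$, choose $n(r)$ such that $f(re_m)$ and $f(re_m+e_{m+1})$ are incongruent modulo $\Lambda_{n(r)+1}$. For some $n$, the set $\{r:n(r)=n\}$ is dense in a nonempty open interval $I\subseteq(0,1)$. It follows that
$$r\mapsto f(re_m)+\Lambda_{n+1}$$
is injective on $D\cap I$.

Take the least $n$ for which this injectivity holds on some such interval $I$. Then $n>m$, because $f$ takes values in $\Lambda_{m+1}$. By minimality, there are $r<r'$ in $D\cap I$ with $f(re_m)\equiv f(r'e_m)\pmod{\Lambda_n}$. So the $n$th coordinate of $f(te_m)$ is strictly increasing for $t\in R_m\cap(r,r')$. This contradicts (iii) and proves the claim.

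By Theorem A, $\Lambda$ is tame exactly when it is spherically complete. The full product is spherically complete, since a chain of cosets prescribes compatible initial segments of a sequence. If $z\in\prod_nR_n\setminus\Lambda$, then the cosets $\sum_{i<n}z_ie_i+\Lambda_n$ form a chain with empty intersection in $\Lambda$. This proves (d).

**(e)** Under CH, the group $\prod_nR_n$ is densely ordered, tame and of size $\aleph_1$.

Baumgartner [3] proved it consistent that $\mathfrak c=\aleph_2$ and all $\aleph_1$-dense sets of reals are isomorphic. A subgroup of $\mathbb R$ of size $\aleph_1$ meets every nonempty open interval in $\aleph_1$ points, so in that model it has splitting elements. The proof of (c) then shows that every tame group of size $\aleph_1$ is some $\mathbb Z^{(\alpha)}$. Such a group has a least positive element. ∎
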